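\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Generators of Moy--Prasad subgroups\\ and Galois representations}
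\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a connected reductive group over a local field of residue characteristic $p$. If $p$ is odd or $\G$ is split, we compute the Frattini quotient, and so a minimal set of topological generators, of every Moy--Prasad subgroup of positive depth. For split groups we treat the pro-$p$ groups of all concave functions. For odd $p$, regular or not, we deduce the existence of Galois representations of $\Q$ of Iwahori type over suitable coefficient fields.
\end{abstract}

\section{Introduction}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\cO$, maximal ideal $\fp=\pi\cO$ and residue field $k$ of order $q$ and characteristic $p$. Let $\G$ be a connected reductive group over $F$. A point $x$ of its building and a real number $r>0$ define an open pro-$p$ subgroup $G_{x,r}$ of $\G(F)$, the Moy--Prasad subgroup. Examples are the pro-$p$ Iwahori subgroup $I(1)$, the pro-$p$ radicals of the other parahorics, and the principal congruence subgroups.

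The minimal sets of topological generators of a pro-$p$ group $P$ are the lifts of the bases of its Frattini quotient $\tilde P$. Cornut and Ray \cite[Theorem 2.4.1]{CR} found such a set for $P=I(1)$ and $F=\Q_p$, when $\G$ is split \emph{and} $p$ is odd. We do so for every $G_{x,r}$ and every $F$, when $\G$ is split \emph{or} $p$ is odd.

Suppose first that $\G$ is split, with root system $R$. The $G_{x,r}$ are then among the groups $P_f$ attached to concave functions $f:R\cup\{0\}\to\Z$ with $n=f(0)\geq1$. In section \ref{sub:statement} we define a function $g\geq f$ on $R$, as the minimum of a short list of linear expressions in the values of $f$. We also define a subgroup $T'$ of the congruence subgroup $T(n)$ of the torus, generated by $p$-th powers and values of coroots. Let $\mathcal B\subset\cO$ lift an $\F_p$-basis of $k$. We prove (theorem \ref{thm:split}):

\medskip\noindent\textbf{Theorem.} \emph{For every $F$, every $p$ and every $f$, the group $P_f$ is topologically generated by
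\begin{enumerate}
\item lifts to $T(n)$ of a basis of $T(n)/T'$,
\item the root elements $x_\gamma(u\pi^j)$ for $\gamma\in R$, $u\in\mathcal B$ and $f(\gamma)\leq j<g(\gamma)$.
\end{enumerate}
This set is minimal if $q\geq4$. If $q\leq3$, its linear relations in $\tilde P_f$ are spanned by an explicit list of relations between at most three root or coroot elements.}

\medskip
Corollary \ref{cor:Iwahori} works out the case of $I(1)$, including $p=2$.

For general $\G$, the simply connected cover of the derived group is a product of groups $\mathrm{Res}_{F_c/F}\G_c$ with $\G_c$ absolutely simple. Let $k_c$ be the residue field of $F_c$. Among the affine roots of $\G_c$ over the maximal unramified extension, real or imaginary, consider those whose value at $x$ is at least $r$. Let $\Xi_c$ consist of the real ones which are not a sum of two of them and whose value is less than $r+\val(p)$. We prove (theorem \ref{thm:general}):

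\medskip\noindent\textbf{Theorem.} \emph{If $p$ is odd, the Frattini quotient of $G_{x,r}$ is the direct sum of an explicit quotient of $\T(F)_r$, for a maximal torus $\T$, and of spaces $V_c$ with}
\[\dim_{\F_p}V_c=[k_c:\F_p]\cdot\sharp\Xi_c .\]
\emph{The only exceptions are for $p=3$ and $\G_c$ of type $G_2$, ramified triality $D_4$ or ramified $\mathbf{SU}_3$. There $V_c$ is given by propositions \ref{prop:G2} and \ref{prop:SU3}.}

\medskip
For $p=2$ the same formula holds when the $\G_c$ split over unramified extensions and are simply laced of rank at least $2$. We do not treat the other non-split groups at $p=2$.

The theorem of \cite{CR} extended a result of Greenberg \cite{Gr} for $\mathbf{SL}_n$. For the pro-$p$ Iwahori of simply connected groups, see also Capdeboscq--R\'emy \cite{CaR} (split groups over $\F_q((t))$) and Loisel \cite{Lo} (quasi-split groups, $p$ odd, and $p\geq5$ in types $G_2$ and $BC$). Ollivier and Schneider \cite[3.8]{OS} treat several subgroups of $\mathbf{SL}_2(F)$. Gastineau \cite{Ga} and Fam \cite{Fa} describe characters of the finite quotient $G_{x,0+}/G_{x,1}$ through the Chevalley relations, and find additional ones for small $q$. Section 2 takes the same approach to the whole group, at any depth. Commutators of filtration subgroups were studied by Riehm \cite{Ri}, Bruhat--Tits \cite{BT1}, Prasad--Raghunathan \cite{PR} and Levchuk \cite{Le}. Our formulas for $p\geq5$ are in the spirit of these works, and the descent on graded pieces in section 3 follows the method of \cite{PR}.

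Now let $K$ be a finite Galois extension of $\Q$ and $\mathcal M$ its maximal pro-$p$ extension unramified outside $p$. Put $\Gamma=\Gal(\mathcal M/K)$ and $\Pi=\Gal(\mathcal M/\Q)$. For large \emph{regular} $p$ and $K=\Q(\mu_p)$, Cornut and Ray construct a morphism $\rho$ from $\Pi$ to the Iwahori subgroup $I$ with $\rho(\Gamma)=I(1)$. Later work \cite{Ra1,Ma,Ta,Ra2} removes regularity and gives open images, but does not prescribe the image. By varying $F$ we keep the exact image with no regularity or $p$-rationality hypothesis (theorem \ref{thm:Galois}):

\medskip\noindent\textbf{Corollary.} \emph{Let $\G$ be split, simple and adjoint, not of type $A_{2m}$, and let $p$ be an odd prime not dividing the order of its fundamental group. For infinitely many powers $q$ of $p$ there is an abelian number field $K$ with the following property: for every $F$ with residue field $\F_q$, there is a continuous $\rho:\Pi\to I\subset\G(F)$ with $\rho(\Gamma)=I(1)$.}

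\medskip
Here $K$ ramifies at $p$ and one more prime, and $q$ is large, so the case $F=\Q_p$ is not covered. In type $A_{2m}$ we obtain a subgroup of index $q$ in $I(1)$.

Section 2 deals with split groups, section 3 with arbitrary reductive groups, and section 4 with Galois representations.

\section{Topological Generators in the Split Case}
After fixing notation in sections 2.1 and 2.2, we state the result in section 2.3. Section 2.4 reduces it to three families of equations, which are solved in sections 2.5 and 2.6. Section 2.7 specializes to $I(1)$.

\subsection{~}
Normalize the valuation by $\val(\pi)=1$ and put $e=\val(p)\leq\infty$. A basis of an infinite profinite $\F_p$-vector space means a topological basis. Such spaces occur only for the torus, in characteristic $p$.

Let $\G$ be split reductive, with split maximal torus $\T$, characters $M$, cocharacters $M^\vee$ and roots $R$. Fix a Chevalley system $(x_\alpha)$, with signs such that $x_\alpha(u)$ and $x_{-\alpha}(u)$ come from the elementary matrices of $\mathbf{SL}_2$ with entry $u$. For $\beta\neq\pm\alpha$,
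\begin{equation}\label{eq:Chev}
[x_\beta(v),x_\alpha(u)]=\prod_{i,j\geq1}x_{i\alpha+j\beta}(C_{ij}u^iv^j).
\end{equation}
The product is empty unless $\alpha+\beta\in R$. In that case $C_{11}=\pm N_{\alpha\beta}$, where $N_{\alpha\beta}=N_{\beta\alpha}$ is the least $N\geq1$ with $\beta-N\alpha\notin R$. If $\|\alpha\|\leq\|\beta\|$, there are further factors in two cases only \cite[XXIII 6.4]{SGA}:
\begin{enumerate}
\item[(i)] If $N_{\alpha\beta}=1$, there is a factor $x_{i\alpha+\beta}(\pm u^iv)$ for each $i\geq2$ with $i\alpha+\beta\in R$. If $3\alpha+\beta\in R$, there is also $x_{3\alpha+2\beta}(C_{32}u^3v^2)$.
\item[(ii)] If $\alpha,\beta,\alpha+\beta$ are short roots of $G_2$, there are $x_{2\alpha+\beta}(\pm3u^2v)$ and $x_{\alpha+2\beta}(\pm3uv^2)$.
\end{enumerate}

\subsection{~}
Let $f:R\cup\{0\}\to\Z$ be concave: $f(\alpha+\beta)\leq f(\alpha)+f(\beta)$ whenever all terms are defined. Assume $n=f(0)\geq1$, and set
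\[\fa_\gamma=\fp^{f(\gamma)},\qquad m_\gamma=f(\gamma)+f(-\gamma)\geq n,\qquad T(n)=M^\vee\otimes(1+\fp^n).\]
The group $P_f$ generated by $T(n)$ and the $x_\gamma(\fa_\gamma)$ is an open pro-$p$ subgroup of $\G(F)$ \cite[6.4]{BT1}. The function $f(\gamma)=\lceil r-\gamma(x)\rceil$ gives $G_{x,r}$. For an affine root $a=\gamma+j$ we write $x_a(u)=x_\gamma(\pi^ju)$, and we put $\hat\gamma=\gamma+f(\gamma)$.

\subsection{~}\label{sub:statement}
A pair $(\alpha,\beta)$ of non-proportional roots is \emph{special} if $\beta-\alpha\notin R$ and $p\alpha+\beta\in R$; this forces $p\leq3$. It is \emph{ordinary} if $\alpha+\beta\in R$, $p\nmid N_{\alpha\beta}$, and neither $(\alpha,\beta)$ nor $(\beta,\alpha)$ is special. A root is \emph{symplectic} if it lies in $pM$. This means that $p=2$ and that it is a long root of a direct factor $\mathbf{Sp}_{2\ell}$ of $\G$, with $\ell\geq1$.

Put $\kappa=1$ if $q=p$ and $\kappa=0$ otherwise. Thus $\fp^\kappa$ is the ideal generated by all $u^p-u$, $u\in\cO$. For $\gamma\in R$, let $g(\gamma)$ be the least of the following numbers:
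\begin{enumerate}
\item[(a)] $f(\gamma)+e$;
\item[(b)] $f(\gamma)+\min(2n,m_\gamma+2\kappa)$ if $\gamma$ is symplectic, and $f(\gamma)+n$ if not;
\item[(c)] $f(\alpha)+f(\beta)$, for each ordinary pair with $\gamma=\alpha+\beta$;
\item[(d)] $if(\alpha)+f(\beta)+\kappa$, for each special pair and $i\in\{1,p\}$ with $\gamma=i\alpha+\beta$.
\end{enumerate}
Let $T'$ be generated by $T(n)^p$, the $\gamma^\vee(1+\fp^{m_\gamma+2\kappa})$ for $\gamma$ symplectic, and the $\gamma^\vee(1+\fp^{m_\gamma})$ for the other roots. Consider the $\F_p$-vector space
\[V=T(n)/T'\ \oplus\ \bigoplus_{\gamma\in R}\fp^{f(\gamma)}/\fp^{g(\gamma)} .\]
We write $[\gamma+j]$ for the class of $\pi^j$ in the summand of $\gamma$.

\begin{thm}\label{thm:split}
The inclusion of $T(n)$ and the maps $x_\gamma$ induce an isomorphism $V/W\simeq\tilde P_f$. Here $W=0$ if $q>p$. If $q=p$, then $W$ is spanned by:
\begin{enumerate}
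\item for each special pair $(\alpha,\beta)$, the vector $C_{11}[\hat\alpha+\hat\beta]+C_{p1}[p\hat\alpha+\hat\beta]$;
\item for each symplectic root $\gamma$, with $m=m_\gamma$, the two vectors
\[\gamma^\vee(1+\pi^m)+[\hat\gamma+m]+[\widehat{-\gamma}+m],\qquad\gamma^\vee(1+\pi^{m+1})+[\hat\gamma+m+1].\]
\end{enumerate}
In particular $W=0$ whenever $q\geq4$.
\end{thm}

\subsection{~}
Besides \eqref{eq:Chev}, the generators of $P_f$ satisfy
\begin{equation}\label{eq:rankone}
tx_\gamma(u)t^{-1}=x_\gamma(\gamma(t)u),\qquad x_\gamma(u)x_{-\gamma}(v)=x_{-\gamma}(v/d)\,\gamma^\vee(d)\,x_\gamma(u/d),
\end{equation}
where $d=1+uv$. The proof of the next lemma is the argument of \cite[6.4.9]{BT1}.

\begin{lem}\label{lem:pres}
The groups $T(n)$ and $\fa_\gamma$, with the relations \eqref{eq:Chev} and \eqref{eq:rankone}, present $P_f$. The product map $\prod_{\gamma<0}\fa_\gamma\times T(n)\times\prod_{\gamma>0}\fa_\gamma\to P_f$ is a homeomorphism.
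\end{lem}
\begin{proof}
Work in the group $\hat P$ with this presentation. For a positive system $R_+$, let $U^\pm$ be generated by the $x_\gamma(\fa_\gamma)$ with $\gamma\in\pm R_+$. By \eqref{eq:Chev} it is their product. Put $X(R_+)=U^-T(n)U^+$.

Let $\alpha$ be simple, and let $Y^\pm$ be generated by the root groups of $\pm(R_+\smallsetminus\{\alpha\})$. Both are normalized by $T(n)$ and by $x_\alpha(\fa_\alpha)$ and $x_{-\alpha}(\fa_{-\alpha})$. So \eqref{eq:rankone} gives
\[X(R_+)=Y^-x_{-\alpha}(\fa_{-\alpha})T(n)x_\alpha(\fa_\alpha)Y^+=Y^-x_\alpha(\fa_\alpha)T(n)x_{-\alpha}(\fa_{-\alpha})Y^+=X(s_\alpha R_+).\]
Hence $X(R_+)$ is independent of $R_+$. It is therefore stable under left multiplication by all generators, and equals $\hat P$. Uniqueness of coordinates on the big cell of $\G$ now gives both claims.
\end{proof}

A continuous morphism $P_f\to\F_p$ is thus the same as a family of continuous morphisms $\tau:T(n)\to\F_p$ and $\chi_\gamma:\fa_\gamma\to\F_p$ such that, identically,
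\begin{align}
&\textstyle\sum_{i,j}\chi_{i\alpha+j\beta}(C_{ij}u^iv^j)=0,\tag{E1}\\
&\chi_\gamma((\gamma(t)-1)u)=0,\tag{E2}\\
&\tau(\gamma^\vee(1+uv))=\chi_\gamma\Big(\frac{u^2v}{1+uv}\Big)+\chi_{-\gamma}\Big(\frac{uv^2}{1+uv}\Big).\tag{E3}
\end{align}
By duality, we must show that these families are exactly the linear forms on $V/W$. Each $\chi_\gamma$ kills $p\fa_\gamma$, which accounts for (a).

\subsection{~}\label{sub:E1}
We begin with (E1).
\begin{lem}
The equations (E1) are equivalent to the following ones:
\begin{align*}
\chi_{\alpha+\beta}(\fa_\alpha\fa_\beta)&=0&&\text{for all ordinary pairs},\\
\chi_{\alpha+\beta}(C_{11}uv)+\chi_{p\alpha+\beta}(C_{p1}u^pv)&=0&&\text{for all special pairs, $u\in\fa_\alpha$, $v\in\fa_\beta$.}
\end{align*}
\end{lem}
\begin{proof}
When \eqref{eq:Chev} has one factor, (E1) is the first condition if the pair is ordinary, and is empty if $p\mid N_{\alpha\beta}$. Assume these equations.

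In case (ii), the pairs $(\alpha,\alpha+\beta)$ and $(\beta,\alpha+\beta)$ have one factor, with $N=3$. As $uv\in\fa_{\alpha+\beta}$, their equations kill the two further terms. So (E1) again reduces to its first term. Assume these equations too.

In case (i), the term of $3\alpha+2\beta$ is killed by the ordinary pair $(3\alpha+\beta,\beta)$. For $i\geq2$ and $i\neq p$, the term of $i\alpha+\beta$ is killed by the pair $(\alpha,(i-1)\alpha+\beta)$, which is ordinary with $N=i$. There remain the first term and, for a special pair, the term of $p\alpha+\beta$.
\end{proof}

For a special pair and $z\in\cO$, put $\varphi_i(z)=\chi_{i\alpha+\beta}(C_{i1}\pi^{if(\alpha)+f(\beta)}z)$. The second condition reads $\varphi_1(uv)+\varphi_p(u^pv)=0$ for $u,v\in\cO$. Taking $u=1$, we see that it is equivalent to
\[\varphi_1=-\varphi_p\quad\text{and}\quad\varphi_p((u^p-u)v)=0.\]
That is, $\varphi_1$ and $\varphi_p$ kill $\fp^\kappa$, and $\varphi_1(1)+\varphi_p(1)=0$. This accounts for (c), (d) and the vectors in (1).

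\subsection{~}
If $\gamma$ is not symplectic, then $\gamma(T(n))=1+\fp^n$, and (E2) says that $\chi_\gamma$ kills $\fp^n\fa_\gamma$. As $m_\gamma\geq n$, the right side of (E3) then vanishes. So (E3) says that $\tau$ kills $\gamma^\vee(1+\fp^{m_\gamma})$.

Let $\gamma$ be symplectic, so $p=2$, and put $m=m_\gamma$. Now $\gamma(T(n))$ consists of the squares of elements of $1+\fp^n$. Since $\chi_\gamma$ kills $2\fa_\gamma$, (E2) says that it kills $\fp^{2n}\fa_\gamma$. The denominators in (E3) may then be dropped. With $\varphi_\pm(z)=\chi_{\pm\gamma}(\pi^{f(\pm\gamma)+m}z)$ and $\theta(z)=\tau(\gamma^\vee(1+\pi^mz))$, it becomes
\begin{equation}\label{eq:theta}
\theta(uv)=\varphi_+(u^2v)+\varphi_-(uv^2)\qquad(u,v\in\cO).
\end{equation}

\begin{lem}
Assume (E2). Then \eqref{eq:theta} holds if and only if $\theta$, $\varphi_+$ and $\varphi_-$ vanish on $\fp^{2\kappa}$ and
\[\theta(1)=\varphi_+(1)+\varphi_-(1),\qquad\theta(\pi)=\varphi_+(\pi)=\varphi_-(\pi).\]
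\end{lem}
\begin{proof}
Assume \eqref{eq:theta}. Comparing $(u,v)$ with $(1,uv)$ gives $\varphi_+(wv)=\varphi_-(wv^2)$ for $w=u^2-u$. By Hensel's lemma this covers every $w\in\fp$. Taking $v=1$ gives $\varphi_+=\varphi_-$ on $\fp$. Hence $\varphi_\pm(w(v^2-v))=0$, and $\varphi_\pm$ kill $\fp^{1+\kappa}$.

If $q>2$, we may therefore write $\varphi_\pm(z)=\Tr_{k/\F_2}(c_\pm\bar z)$. Applying \eqref{eq:theta} to $(u,z/u)$ shows that $c_+u+c_-u^{-1}$ is constant on $k^\times$. As $k^\times$ has at least three elements, $c_\pm=0$. So for every $q$, the $\varphi_\pm$ kill $\fp^{2\kappa}$. The other assertions follow from
\[\theta(z)=\varphi_+(z)+\varphi_-(z^2)=\varphi_+(z^2)+\varphi_-(z).\]

For the converse we may take $q=2$. We claim that $\tau\circ\gamma^\vee$ kills $1+\fp^{2m}$. This is clear if $m\geq2$. If $m=1$ then $n=1$, and $\theta(\pi)=\varphi_+(\pi)=0$ by (E2), which gives the claim. Thus $\theta$ is additive, and both sides of \eqref{eq:theta} are continuous and biadditive. It suffices to check the equation for $u=\pi^i$ and $v=\pi^j$. For $i+j\leq1$ it is our hypothesis, and for $i+j\geq2$ both sides vanish.
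\end{proof}

This accounts for (b), for $T'$ and for the vectors in (2). Theorem \ref{thm:split} is proved.

\subsection{~}
The group $I(1)$ is $P_f$ for $f=0$ on the positive roots and $f=1$ elsewhere. Call a pair of affine roots special or ordinary if the pair of their gradients is so.

\begin{cor}\label{cor:Iwahori}
For every $F$ and every split $\G$, a minimal set of topological generators of $I(1)$ consists of:
\begin{enumerate}
\item lifts to $T(1)$ of a basis of $(M^\vee/\Z R^\vee)\otimes(1+\fp)\otimes\F_p$;
\item the $x_a(u)$, for $a$ a simple affine root and $u\in\mathcal B$;
\item if $q=p$, the $x_{a+b}(1)$, for $(a,b)$ a special pair of simple affine roots;
\item if $q=2$ and $F\neq\Q_2$, the $x_{a+1}(1)$, for both simple affine roots $a$ of each direct factor $\mathbf{SL}_2$ and for one long simple affine root $a$ of each direct factor $\mathbf{Sp}_4$.
\end{enumerate}
\end{cor}
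\begin{proof}
Here $n=m_\gamma=1$. Call the roots $\hat\gamma$ \emph{shallow}. Say that a positive affine root \emph{dies} if it contributes zero to $V/W$. By (a) and (b), every root that is not shallow dies, except perhaps $\hat\gamma+1$ when $\gamma$ is symplectic, $q=2$ and $e\geq2$. The simple roots survive and occur in no relation.

Let $c$ be shallow and not simple. Choose a simple $a$ with $\langle c,a^\vee\rangle>0$. The $a$-string through $c$ consists of positive roots. Looking at the position of $c$ in it, we find that
\begin{quote}
$(*)$ either $(a,c-a)$ is ordinary, or $c\in\{a'+b',pa'+b'\}$ for a special pair $(a',b')$ of positive roots.
\end{quote}
This proves the corollary for $q>p$, and for the components with no special pair and no symplectic root.

Let $q=p$. For a special pair of positive roots, $[a'+b']=\pm[pa'+b']$ in $V/W$; we call these two roots \emph{linked}. Suppose $(a,b)$ is as in (3). Any decomposition of $a+b$ or $pa+b$ into positive roots takes place in the finite root system spanned by $a$ and $b$. There we see that their link is the only relation involving them, so they give one generator. We now go through the remaining non-simple roots, with Bourbaki's numbering.

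\emph{$G_2$ with $p=3$, and $B_\ell$ with $\ell\geq3$, $p=2$.} The long roots form an affine system of type $A_2$, resp.\ $D_\ell$. Its basis consists of the long simple roots and $pa+b$. The other shallow long roots are sums of two positive long roots, and die. By $(*)$, the remaining short roots die or are linked to dead long roots.

\emph{$C_\ell$ with $\ell\geq3$, and $F_4$, with $p=2$.} The short roots form an affine system of type $D_\ell$, resp.\ $D_4$, and die unless they belong to its basis. This basis consists of the short simple roots, the roots $a+b$ of (3) and, for $F_4$, of $\alpha_3+\alpha_2+\alpha_1$ and $\alpha_3+\alpha_2+\alpha_1+\alpha_0$. The last two are linked to $2\alpha_3+\alpha_2+\alpha_1$ and $2\alpha_3+\alpha_2+\alpha_1+\alpha_0$, which are sums of two long roots and die. By $(*)$, the remaining shallow long roots die.

In type $C_\ell$ we must also consider $c+1$ for $c$ shallow and long. The shallow long roots are the $2\epsilon_i$ and $1-2\epsilon_i$. Choose one of them, $b'$, with index different from that of $c$ and with the other constant term. Then $a'=(c+1-b')/2$ is a positive short root, and $c+1$ is linked to the dead root $a'+b'$.

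\emph{$G_2$ with $p=2$.} All non-simple long roots die, since $(a,2a+b)$ is now ordinary. The remaining shallow short roots are $\alpha_0+a+b$, $\alpha_0+2a+b$ and $\alpha_0+2a+2b$. The pairs $(a,\alpha_0+b)$, $(a+b,\alpha_0)$ and $(2a+b,\alpha_0)$ link them to each other and to the dead root $a+1$.

\emph{$C_2$ with $p=2$.} Let $a,b,b'$ be the simple roots, with $2a+b+b'=1$. The roots $2a+b+1$ and $2a+b'+1$ die by (d). There remain $a+b+b'$, $b+1$ and $b'+1$. They are linked by $(a+b,b')$ and $(a+b',b)$, and arise from no other special or ordinary pair. So they give one generator if the factor is $\mathbf{Sp}_4$ and $e\geq2$, and none otherwise.

Finally consider a direct factor $\mathbf{Sp}_{2\ell}$ with $q=2$. The second vector of theorem \ref{thm:split}(2) kills $\gamma^\vee(1+\pi^2)$. The torus of this factor then contributes a single class $t$, that of $\gamma^\vee(1+\pi)$ for any long $\gamma$. The first vector gives $t=[\hat\gamma+1]+[\widehat{-\gamma}+1]$. By the above, the right side does not depend on $\gamma$. So these relations just eliminate $t$.
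\end{proof}

For $F=\Q_p$ with $p$ odd, this is the theorem of \cite{CR}.

\section{Topological Generators in the General Case}
The result is stated in section 3.3. Sections 3.4--3.6 prove it for most simple, simply connected groups, and sections 3.7 and 3.8 treat the remaining ones for $p=3$. Section 3.9 passes to reductive groups. We refer to \cite{KP,Ti} for Bruhat--Tits theory.

\subsection{~}
Let $\G$ be connected reductive over $F$. Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Choose a maximal $F$-split torus whose apartment contains $x$, and a maximal $L$-split torus over $F$ containing it. Let $\T$ be the centralizer of the latter, and $\Phi$ the relative root system over $L$. Let $P_L$ be generated by $\T(L)_r$ and the groups $U_{a,x,r}\subset\mathbf U_a(L)$ for $a\in\Phi$. Then $P=G_{x,r}$ is $P_L^\sigma$. Any of the usual filtrations of tori may be used: we need only that it is functorial, and standard on induced tori.

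Let $\iota:\G^{sc}=\prod_c\mathrm{Res}_{F_c/F}\G_c\to\G$ come from the simply connected cover of the derived group. The corresponding subgroup of $\G^{sc}(F)$ is a product $P^{sc}=\prod P_c$ of Moy--Prasad subgroups of the $\G_c(F_c)$.

\subsection{~}\label{sub:Xi}
Fix $c$. Here and in sections 3.4--3.8, we write $\G,\T,F,P$ for $\G_c,\T_c,F_c,P_c$, and rescale $\val$ and $r$ so that $\val(F^\times)=\Z$. The original group $\T(F)_r$ acts on $P$ through a subgroup $\Theta$ of $\T^{ad}(F)_r$, which contains the image of the new $\T(F)_r$.

Call $\G$ \emph{regular} in each of the following cases: $p\geq5$; $p=3$ and $\Phi$ is not of type $G_2$ or $BC_1$; $p=2$ and $\Phi$ is simply laced of rank at least $2$.

Suppose that $\G$ is regular, or that $p=3$ and $\Phi=BC_1$. Then $\G$ splits over a tame extension $E/L$ of degree $\varepsilon\leq3$. Put $J=\varepsilon^{-1}\Z$. Call $a\in\Phi$ \emph{sparse} if $\varepsilon>1$ and $a$ has maximal length. With the origin given by a pinning, the set $\Psi$ of affine roots consists of the $a+j$ with
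\[j\in J\ \ (a\text{ not sparse}),\qquad j\in\Z\ \ (a\text{ sparse, $\Phi$ reduced}),\qquad j\in\tfrac12+\Z\ \ (a\text{ divisible}).\]
Together with the nonzero constants in $J$, they form the root system of an affine Kac--Moody algebra \cite[Ch.~6--8]{Kac}.

Let $\Psi_r\subset\Psi$ and $J_r\subset J$ consist of the elements whose value at $x$ is at least $r$. Call $\psi\in\Psi_r$ \emph{decomposable} if it is a sum of two elements of $\Psi_r\cup J_r$, and put
\[\Xi=\{\psi\in\Psi_r:\ \psi\text{ is not decomposable and }\psi(x)<r+e\}.\]
For non-divisible $a$, let $m_a$ be the least constant of the form $\psi+\psi'$ with $\psi,\psi'\in\Psi_r$ of gradients proportional to $a$. Let $\T^a\subset\T$ be the maximal torus of the rank one subgroup attached to $a$. Let $T'_L$ be the closed subgroup generated by the $\T^a(L)_{m_a}$, and put $T'=(T'_L)^\sigma$.

\subsection{~}
We restore the index $c$ for the statement. For $\psi\in\Psi$, let $\fg_\psi$ be the corresponding line in the graded group of the Moy--Prasad filtration over $L$.

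\begin{thm}\label{thm:general}
Suppose that $p$ is odd or that every $\G_c$ is regular. Then
\[\tilde G_{x,r}\simeq\frac{\T(F)_r}{\T(F)_r^p\cdot\iota(\prod_cT'_c)}\ \oplus\ \bigoplus_cV_c .\]
If $\G_c$ is regular, then $\dim_{\F_p}V_c=[k_c:\F_p]\cdot\sharp\Xi_c$. As its share of a minimal generating set, one may take any elements of $P_c$ whose leading terms form a homogeneous $\F_p$-basis of $(\bigoplus_{\psi\in\Xi_c}\fg_\psi)^\sigma$. For the other factors, $V_c$ and $T'_c$ are given by propositions \ref{prop:G2} and \ref{prop:SU3}.
\end{thm}

For each factor, we will prove that the $\Theta$-coinvariants of $\tilde P$ decompose as
\begin{equation}\label{eq:factor}
\tilde P_\Theta=V\oplus\T(F)_r/\T(F)_r^pT',
\end{equation}
where the second summand is the image of $\T(F)_r$.

\subsection{~}
Keep the assumptions of section \ref{sub:Xi}. Let $\fg$ be the split Lie algebra over $\bar k$ of the type of $\G$. Let $\theta$ act on $\fg[\varpi^{\pm1}]$ by the pinned automorphism of order $\varepsilon$ on $\fg$ and by a primitive $\varepsilon$-th root of unity on $\varpi$. Write
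\[\fg[\varpi^{\pm1}]^\theta=\bigoplus_{\psi\in\Psi\cup J}\fg_\psi .\]
If the absolute root $\alpha$ restricts to $a$, the line $\fg_{a+j}$ is spanned by the sum of the $\theta$-orbit of $X_\alpha\varpi^{\varepsilon j}$.

With the bracket induced by commutators, $\gr P_L$ is the subalgebra $\bigoplus_{\psi(x)\geq r}\fg_\psi$. For split groups this follows from \eqref{eq:Chev} and \eqref{eq:rankone} (compare \cite{DL}). The general case follows by taking invariants under $\Gal(E/L)$, whose order is prime to $p$. The action of $\sigma$ on $\gr P_L$ is semilinear. Put $\fn=[\gr P_L,\gr P_L]$.

\begin{lem}\label{lem:bracket}
The group $\gr T'_L$ is a $\bar k$-subspace of $\fn$. Moreover $\fg_\psi\subset\fn$ for every decomposable $\psi$, except perhaps when $p=3$, $\Phi=BC_1$ and $\psi$ has non-divisible gradient.
\end{lem}
\begin{proof}
Let $h_{\alpha,j}\in\fg_j$ be the sum of the $\theta$-orbit of $H_\alpha\varpi^{\varepsilon j}$, where $j\in\Z$ if $\theta\alpha=\alpha$. It is nonzero as $\G$ is simply connected. Suppose $\psi,\psi'\in\Psi$ have gradients $\pm a$ and sum $j$. Since $\alpha-\theta^i\alpha$ is never a root, $[\fg_\psi,\fg_{\psi'}]=\bar kh_{\alpha,j}$. This is the whole graded piece in degree $j$ of the corresponding rank one torus.

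Let $s$ be the least element of $J$ with $s\geq2r$. Then $m_a\geq s$ for all $a$. If $a$ is not sparse, every $j>s$ in $J$ is a sum of two elements of $\Psi_r$ with gradients $\pm a$. The coroots of the $\alpha$ above non-sparse roots generate the coroot lattice. Indeed, if $\varepsilon>1$, a fixed simple root is a difference of two non-fixed roots: take partial sums along a path joining it to the nearest non-fixed simple root. So for $j>s$ these $h_{\alpha,j}$ span $\fg_j$, which therefore lies in both $\fn$ and $\gr T'_L$. In degree $s$, the group $\gr T'_L$ is the sum of the lines attached to the $a$ with $m_a=s$, and these are brackets. This proves the first claim.

Next let $\phi,\phi'\in\Psi_r\cup J_r$ with $\phi+\phi'\in\Psi$. We show that $[\fg_\phi,\fg_{\phi'}]\neq0$.

Suppose both are in $\Psi$. Take an $\mathfrak{sl}_2$-triple with $X\in\fg_\phi$ and $Y\in\fg_{-\phi}$. Let the $\phi$-string through $\phi'$ have $m+1$ terms, so $m\leq4$. Our assumptions give $p\nmid m$. A vector $w$ at the bottom of the string satisfies
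\[YX^iw=i(m-i+1)X^{i-1}w,\]
and symmetrically at the top. So $X$ is nonzero on the first and last steps of the string. If $m=3$ then $p\geq5$, and $X$ is nonzero on the middle step too. If $m=4$, the middle term of the string is in $J$, so the step from $\phi'$ to $\phi'+\phi$ is the first or the last.

Suppose $\phi=j\in J$, and let $\alpha$ lie above the gradient $a$ of $\phi'$. Then $h_{\alpha,j}$ maps the basis vector of $\fg_{\phi'}$ to $\lambda$ times that of $\fg_{\phi'+j}$. Here $\lambda=2$ if $2a\notin\Phi$. If $2a\in\Phi$, then $\lambda=1$ for $j\in\Z$ and $\lambda=3$ otherwise. If $p\mid\lambda$ and $\Phi\neq BC_1$, there is a root $\beta$ with $\langle\alpha,\beta^\vee\rangle=-1$ whose other conjugates are orthogonal to $\alpha$, and which is not fixed if $\varepsilon>1$. Then $h_{\beta,j}$ acts nontrivially.
\end{proof}

\subsection{~}
We need coordinates on $\mathbf{SU}_3$ for a ramified quadratic extension $E$, with $p$ odd \cite[4.1.9]{BT2}. For $u,u'\in E$ and $w,w'\in E$ of trace zero, put $v=u\bar u/2+w$, $v'=u'\bar u'/2+w'$ and
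\[x_a(u,w)=\begin{pmatrix}1&-\bar u&-v\\0&1&u\\0&0&1\end{pmatrix},\quad x_{-a}(u',w')=\begin{pmatrix}1&0&0\\u'&1&0\\-v'&-\bar u'&1\end{pmatrix}.\]
Let $z(t)=\mathrm{diag}(t,\bar t/t,1/\bar t)$. Comparing first rows and columns gives
\begin{equation}\label{eq:SU3}
\begin{gathered}x_a(u,w)\,x_{-a}(u',w')=x_{-a}(U',*)\,z(D)\,x_a(U,*),\\
D=1-\bar uu'+vv',\qquad U=(u-\bar vu')/\bar D,\qquad U'=(u'-uv')/D.\end{gathered}
\end{equation}

\begin{lem}\label{lem:N}
There is a $\sigma$-stable closed subgroup $N$ of $P_L$, containing $[P_L,P_L]$ and $[\Theta,P_L]$, such that
\[\gr N=\gr T'_L\oplus\bigoplus_{\psi\ \mathrm{decomposable}}\fg_\psi,\qquad P_L/N=A\times\T(L)_r/T'_L .\]
Here $A$ is an $\cO_L$-module of finite length with semilinear $\sigma$, and $\gr(A/pA)=\bigoplus_{\psi\in\Xi}\fg_\psi$.
\end{lem}
\begin{proof}
We use \cite[6.4.9, 6.4.44, 6.4.48]{BT1}, in the following form. Let $h>0$ be a concave function on $\Phi\cup\{0\}$. The group $G_h$ generated by $\T(L)_{h(0)}$ and the $U_{a,x,h(a)}$ has an Iwahori factorization, with factors $\T(L)_{h(0)}$ and $U_{a,h}=U_{a,x,h(a)}U_{2a,x,h(2a)}$. Moreover $[G_h,G_h]\subset G_{h'}$, where $h'(a)$ is the least value of $\sum h(a_i)$ over families of at least two elements with sum $a$.

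Let $h(a)$ be the least value of $\sum\psi_i(x)$ over nonempty families in $\Psi_r\cup J_r$ whose gradients have sum $a$. Then $h$ is concave and $G_h=P_L$. The function $h'$ is the same minimum over families of at least two elements.

We claim that $\psi\in\Psi$, of gradient $a$, is decomposable if and only if $\psi(x)\geq h'(a)$. One direction is clear. For the other, write $\psi=\sum\psi_i+j$ with at least two $\psi_i$ and $0\leq j\in J$. If some $\psi_i$ is constant or has non-sparse gradient, absorb $j$ in it. Otherwise $a$ lies in the lattice spanned by the sparse roots, so it is sparse. Then $j\in\Z$ (in type $BC$ because the number of terms is odd), and we absorb $j$ in $\psi_1$. Now $\langle\psi,\psi_i^\vee\rangle>0$ for some $\psi_i\in\Psi$. Hence $\psi-\psi_i\in\Psi\cup J$, and its value at $x$ is at least $r$. This proves the claim.

Put $N_1=G_{h'}\T(L)_r$. Let $N_2$ be generated by $T'_L$ and the $U_{a,h}$. Both are normal in $P_L$ with abelian quotient. The torus terms in the rank one relations lie in $T'_L$. For \eqref{eq:rankone} this is clear. For \eqref{eq:SU3}, each monomial of $D-1$ has valuation at least $m_a$, because $uw'$ and $u'w$ are coordinates of elements of $U_{-a,h}$ and $U_{a,h}$. So the proof of lemma \ref{lem:pres} gives an Iwahori factorization of $N_2$, with torus factor $T'_L$.

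Therefore $N=N_1\cap N_2$ has factors $U_{a,h'}$ and $T'_L$. The Iwahori factorization respects the filtration, so $\gr N$ is as stated, and so is $P_L/N$, with $A=\prod U_{a,h}/U_{a,h'}$. The coordinates $u$, or $(u,w)$, make $A$ an $\cO_L$-module. On it, $p$ shifts $\psi$ to $\psi+e$, which gives $\gr(A/pA)$. Finally, $\Theta$ multiplies the coordinates by scalars $t$ with $\val(t-1)\geq r$, so it acts trivially on $P_L/N$.
\end{proof}

\subsection{~}\label{sub:descent}
Let $X\subset P_L$ be a closed $\sigma$-stable subgroup such that $\gr X$ is a $\bar k$-subspace. By Lang's theorem and successive approximation, $y\mapsto y^{-1}\sigma(y)$ is surjective on each term of the filtration of $X$. Hence $\gr(X^\sigma)=(\gr X)^\sigma$. Applying this to $N$ and $T'_L$ gives
\[P/N^\sigma=A^\sigma\times\T(F)_r/T'.\]
Since $\gr P_L=\gr P\otimes_k\bar k$, we have $[\gr P,\gr P]=\fn^\sigma$. Thus
\begin{equation}\label{eq:sandwich}
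\fn^\sigma\subset\gr\overline{[P,P]}\subset(\gr N)^\sigma .
\end{equation}
If $\G$ is regular, lemmas \ref{lem:bracket} and \ref{lem:N} show that the outer terms agree. So $\overline{[P,P]}=N^\sigma$, and \eqref{eq:factor} holds with $V=A^\sigma/pA^\sigma$. As $A=A^\sigma\otimes_{\cO}\cO_L$, we have $\gr V=(\bigoplus_{\psi\in\Xi}\fg_\psi)^\sigma$, as required.

\subsection{~}
Let $p=3$ and $\Phi=G_2$. If $\G$ is split, it is also adjoint, so $\Theta$ acts by inner automorphisms and theorem \ref{thm:split} gives \eqref{eq:factor}. Otherwise $\G$ is the quasi-split group of type $D_4$ attached to a totally ramified cubic extension $E/F$ \cite[\S4]{Ti}. Its long root groups are parametrized by $F$ and its short ones by $E$. The group $P$ meets them in fractional ideals $\fa_c$, for $c\in\Phi$. Let $\fa'_c$ be the sum of the following ideals:
\begin{itemize}
\item $3\fa_c$, and $t\fa_c$ for all $t$ in the field of $c$ with $\val(t)\geq r$;
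\item $\fa_a\fa_b$, when $c=a+b$ and the three roots have the same length;
\item $\Tr_{E/F}(\fa_a\fa_b)$, when $c=a+b$ is long and $a,b$ are short;
\item for $(a,b)$ special, $\fp_E^\kappa\fa_a\fa_b$ if $c=a+b$, and $\fp^\kappa\Nm_{E/F}(\fa_a)\fa_b$ if $c=3a+b$.
\end{itemize}

\begin{prop}\label{prop:G2}
Let $p=3$ and $\Phi=G_2$. Then \eqref{eq:factor} holds with $T'$ generated by the $a^\vee(1+\fa_a\fa_{-a})$. If $\G$ is split, $V$ is the root part of the space in theorem \ref{thm:split}. Otherwise $V=\bigoplus_c\fa_c/\fa'_c$ if $q>3$. If $q=3$, it is the quotient of this space by one relation for each special pair $(a,b)$:
\[x_{a+b}(C_{11}uv)+x_{3a+b}(C_{31}\Nm(u)v)=0,\qquad\text{where }\fa_a=(u),\ \fa_b=(v).\]
\end{prop}
\begin{proof}
Let $\G$ be non-split. Lemma \ref{lem:pres} holds with the same proof, and (E2), (E3) are solved as for non-symplectic roots. If $u\in E$ has conjugates $u,u_1,u_2$, put $u^\sharp=u_1u_2$ and $u\times v=u_1v_2+u_2v_1$. The commutator relations are those of $G_2$ with the following changes \cite[Appendice]{BT2}, \cite[16.8]{TW}:
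\begin{itemize}
\item for two short roots with long sum, $3uv$ becomes $\Tr(uv)$;
\item in case (ii), the terms become $u\times v$, $\Tr(u^\sharp v)$ and $\Tr(uv^\sharp)$;
\item in case (i), $u^2$ and $u^3$ become $u^\sharp$ and $\Nm(u)$.
\end{itemize}
Wild inertia permutes the conjugates of $u$, so each $u_i/u$ has residue $1$. Hence $u\times v$ has the same leading term as $2uv$, and these elements fill $\fa_a\fa_b$.

The elimination of section \ref{sub:E1} now applies, in the same order. It gives the second and third families of ideals. For each special pair it leaves, after scaling, the equation
\[\varphi_1(uv)+\varphi_3(\Nm(u)v)=0\qquad(u\in\cO_E,\ v\in\cO).\]
Taking $u\in\cO$ shows as before that $\varphi_3$ kills $\fp^\kappa$. Then $\varphi_1=-\varphi_3\circ\Nm$ kills $\fp_E^\kappa$. If $q=3$, then $\Nm(u)\equiv u\bmod\fp_E$, and the equation reduces to $\varphi_1(1)+\varphi_3(1)=0$.
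\end{proof}

\subsection{~}
Let $p=3$ and $\Phi=BC_1$. Then $\G=\mathbf{SU}_3$ for a ramified quadratic extension $E/F$. An element of $\Theta$ multiplies the coordinate $u$ by a scalar $t\in E^\times$. Let $\fb$ be the ideal generated by these $t-1$, and $b$ its valuation. Let $j=\min J_r$. For $t\in F^\times$ the element $z(t)$ acts by $t$, so $j\leq b\leq\lceil r\rceil\leq j+\frac12$.

\begin{prop}\label{prop:SU3}
Formula \eqref{eq:factor} holds with $T'$ as in section \ref{sub:Xi}. If $P$ is not a pro-$p$ Iwahori subgroup, $V$ is as in the regular case, with $J_b$ in place of $J_r$ in the definition of $\Xi$. If $P$ is a pro-$p$ Iwahori subgroup, $V$ is as in the regular case unless $q=3$ and $b=1$. In that case it has one more generator, attached to the sum of the two simple affine roots.
\end{prop}
\begin{proof}
Conjugation by $z(-1)$ splits $\tilde P_\Theta$ into an even and an odd part. In $\gr P_L$, the odd part comes from the gradients $\pm a$. By lemma \ref{lem:bracket}, the outer terms of \eqref{eq:sandwich} have the same even part. So section \ref{sub:descent} computes the even part of $\tilde P_\Theta$. Replacing $J_r$ by $J_b$ does not affect it, since these sets contain the same integers.

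An odd character kills $\T(F)_r$ and the root groups of $\pm2a$. Let $\fa_+$ and $\fa_-$ be the ideals in which $u$ and $u'$ range. As in lemma \ref{lem:pres}, an odd $\Theta$-invariant character is a pair of morphisms $\chi_\pm:\fa_\pm/\fb\fa_\pm\to\F_3$ with
\begin{equation}\label{eq:odd}
\chi_+(U-u)+\chi_-(U'-u')=0 .
\end{equation}
Put $y=u\bar u'$. From \eqref{eq:SU3},
\[\bar D(U-u)=u(y-\bar y/2)+wu'-u\bar v\bar v',\qquad D(U'-u')=u'(\bar y-y/2)-uw'-u'vv'.\]
Every element of $F$ of valuation at least $r$ lies in $\fb$. Hence
\[y-\bar y/2=\tfrac14(y+\bar y)+\tfrac34(y-\bar y)\in\fb,\qquad vv'\equiv\tfrac12(u\bar uw'+u'\bar u'w)\bmod\fb .\]
The last two terms have valuation at least $3r$.

Suppose first that these terms always lie in $\fb$. Then \eqref{eq:odd} reads $\chi_+(wu'/\bar D)=\chi_-(uw'/D)$. If $u=w'=0$, then $D\in1+\fb$, and we get $\chi_+(wu')=0$. Likewise $\chi_-(uw')=0$. Conversely these two conditions imply \eqref{eq:odd}. They say that the $\chi_\pm$ kill the roots which are sums of two elements of $\Psi_r$. This gives the description with $J_b$.

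Otherwise $b=j+\frac12$, and $j=2\phi+\psi$ for some $\phi,\psi\in\Psi_r$. Then $3r\leq j<r+\frac12$, so $j=\frac12$. Thus $\phi$ and $\psi$ are the simple roots of an alcove, $P$ is its pro-$p$ Iwahori subgroup, and $b=1$. Conversely, such $P$ and $b$ are in this case. We may take $\phi=a$, so that $u\in\cO_E$ and $u',w,w'\in\fp_E$, while $\fb=\fp_E^2$. Taking $u\in\fp_E$ and $u'=0$ in \eqref{eq:odd} shows that $\chi_-$ kills $\fp_E^2$. The equation then becomes
\[\chi_+(u^3w'/2)=\chi_-(uw').\]
As in section \ref{sub:E1}, this means that both $\chi_\pm$ kill $\fp_E$ if $q>3$. If $q=3$, it is one linear relation between their restrictions to $\fp_E/\fp_E^2$.
\end{proof}

\subsection{~}
Return to the reductive group of section 3.1. The multiplication map $P^{sc}_L\rtimes\T(L)_r\to P_L$ is surjective. Its kernel is $\T^{sc}(L)_r$, embedded antidiagonally. As $\T^{sc}$ is induced, $\sigma-1$ is surjective on this kernel. Taking invariants gives
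\[P=\big(P^{sc}\rtimes\T(F)_r\big)/\T^{sc}(F)_r .\]
So $\tilde P$ is the quotient of $\bigoplus_c(\tilde P_c)_{\Theta_c}\oplus\T(F)_r/\T(F)_r^p$ by the antidiagonal image of $\T^{sc}(F)_r$. Substituting \eqref{eq:factor} proves theorem \ref{thm:general}.

For example, let $P=I(1)$ and $p\geq5$. Then $\Xi_c$ is the set of simple affine roots, and $T'_c=\T_c(F_c)_{0+}$. Thus $\G_c$ contributes $[k_c:\F_p](\ell_c+1)$ generators, where $\ell_c$ is its rank over the maximal unramified extension. For quasi-split $\G_c$ this is the count of \cite{Lo}.

\section{Galois Representations without Regularity}
We state the result in section 4.1, choose the residual representation in section 4.2, and lift it in sections 4.3 and 4.4. As in \cite{Ra1,Ta}, only the obstructions attached to roots have to vanish. We obtain this from a theorem of Washington, which Skinner and Wiles \cite{SW} also used in a residually reducible deformation problem.

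\subsection{~}
Let $p$ be odd and let $\G$ be split, simple and simply connected, with simple roots $\Delta=\{\alpha_1,\dots,\alpha_\ell\}$ and highest root $\alpha_{max}$. Unless $\G$ has type $A_\ell$ with $\ell$ even, put
\[P=I(1),\qquad\Sigma=\Delta\cup\{-\alpha_{max}\}.\]
In the excluded case, raise the concave function of $I(1)$ to $2$ at $-\alpha_{max}$. Let $P$ be the resulting subgroup of index $q$, and put $\Sigma=\Delta\cup\{\alpha_1-\alpha_{max},\alpha_\ell-\alpha_{max}\}$. In both cases all roots in $\Sigma$ have odd height.

The group $\T^{ad}(k)$ acts on $P$ through Teichm\"uller lifts. Let $q>p$. In theorem \ref{thm:split} we then have $T'=T(1)$, $g=f+1$ on $\Sigma$, and $g=f$ elsewhere. For $I(1)$ this is corollary \ref{cor:Iwahori}. In the other case, $-\alpha_{max}$ is a sum of two negative roots. Any other negative root outside $\Sigma$ is the sum of a simple root and a negative root different from $-\alpha_{max}$, while those in $\Sigma$ have no decomposition of level $1$. Hence, as a $\T^{ad}(k)$-module,
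\begin{equation}\label{eq:Frat}
\tilde P=\bigoplus_{\alpha\in\Sigma}k(\alpha).
\end{equation}
For an odd prime $s\neq p$, let $\Q_n$ be the subfield of degree $s^n$ of $\Q(\mu_{s^{n+1}})$. Put $K_n=\Q_n(\mu_p)$.

\begin{thm}\label{thm:Galois}
There are infinitely many primes $s$ with the following property. Let $n$ be large, let $K=K_n$, and let $F$ be any local field with residue field $\F_p(\mu_{s^n})$. Then there is a continuous morphism $\rho:\Pi\to P\rtimes\T^{ad}(k)$ with $\rho(\Gamma)=P$.
\end{thm}

If $p$ does not divide the order of the fundamental group of $\G^{ad}$, then $I(1)\rtimes\T^{ad}(k)$ is the Iwahori subgroup of $\G^{ad}(F)$. This gives the corollary of the introduction.

\subsection{~}
We first choose $s$.
\begin{lem}\label{lem:s}
For infinitely many primes $s$, there is a linear form $\lambda:\Z R\to\Z$ such that the $\lambda(\alpha)$, $\alpha\in R$, are prime to $s$ and have distinct classes in $\F_s^\times/\langle p\rangle$.
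\end{lem}
\begin{proof}
Fix a prime $N>\max(p,(\sharp R)^2)$. The Galois extension $\Q(\mu_N,p^{1/2N})$ has odd degree over $\Q(\mu_N,\sqrt p)$, so it does not contain $\sqrt{-1}$. By Chebotarev's theorem, infinitely many $s\equiv3\bmod4$ split completely in it. The order $o$ of $p$ modulo such an $s$ divides $(s-1)/2N$. In particular $o$ is odd, so $-1\notin\langle p\rangle$.

It follows that the vectors $\alpha$ and $\alpha-p^i\beta$, for distinct roots $\alpha$ and $\beta$, are nonzero in $\Z R\otimes\F_s$. There are at most $(\sharp R)^2o<s$ of them. Fewer than $s$ hyperplanes cannot cover an $\F_s$-vector space, so some linear form vanishes on none of them.
\end{proof}

Write $\Omega=\Gal(K/\Q)=\Gal(\Q(\mu_p)/\Q)\times\Gal(\Q_n/\Q)$. Let $\omega$ be the mod $p$ cyclotomic character, and $\eta$ an isomorphism from $\Gal(\Q_n/\Q)$ to $\mu_{s^n}\subset k^\times$. Define $\bar\rho:\Omega\to\T^{ad}(k)$ by
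\[\alpha\circ\bar\rho=\omega^{\mathrm{ht}(\alpha)}\eta^{\lambda(\alpha)}\qquad(\alpha\in R).\]
The values of each of these characters generate $k$, so each $k(\alpha)$ is a simple $\F_p[\Omega]$-module. By lemma \ref{lem:s}, no two are isomorphic. For $\alpha\in\Sigma$, complex conjugation acts on $k(\alpha)$ by $-1$.

By class field theory, $\Gamma^{ab}\otimes\Q_p$ is the quotient of $K\otimes\Q_p\simeq\Q_p[\Omega]$ by the span of the global units. Complex conjugation acts trivially on that span. As $p\nmid\sharp\Omega$, every odd simple $\F_p[\Omega]$-module is therefore a quotient of $\tilde\Gamma$. By \eqref{eq:Frat}, there is an $\Omega$-equivariant surjection $\Gamma\to\tilde P$. By the Schur--Zassenhaus theorem, it extends to a morphism $\Pi\to\tilde P\rtimes\Omega$ over $\Omega$.

\subsection{~}
The obstructions to lifting this morphism vanish.
\begin{lem}\label{lem:H2}
For large $n$, we have $H^2(\Pi,\F_p)=0$ and $H^2(\Pi,k(\alpha))=0$ for all $\alpha\in R$.
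\end{lem}
\begin{proof}
For an $\F_p[\Omega]$-module $Y$, we have $H^2(\Pi,Y)=(H^2(\Gamma,\F_p)\otimes Y)^\Omega$. Let $S$ be the set of places of $K$ above $p$ and $\infty$. The kernel of $G_{K,S}\to\Gamma$ has no quotient of order $p$, so $H^2(\Gamma,\F_p)$ injects into $H^2(G_{K,S},\mu_p)\otimes\omega^{-1}$. Kummer theory gives an $\Omega$-equivariant exact sequence \cite[8.3.11]{NSW}
\[0\to\mathrm{Cl}_S(K)/p\to H^2(G_{K,S},\mu_p)\to\bigoplus_{v\mid p}\F_p .\]

The character $\omega$ does not occur in the last term, on which inertia at $p$ acts trivially. The $\omega$-part of $\mathrm{Cl}(K)/p$ is that of $\mathrm{Cl}(\Q(\mu_p))/p$, which is zero \cite[Proposition 6.16]{Wa2}. So $H^2(\Pi,\F_p)=0$.

Washington's theorem \cite{Wa1} states that the $p$-part of the class number is bounded in the cyclotomic $\Z_s$-extension of an abelian number field. The $p$-class groups of the layers inject into one another, as the degrees are prime to $p$. Also $p$ is finitely decomposed in this extension. So there is an $n_0$ such that, for $n>n_0$, the group $H=\Gal(K_n/K_{n_0})$ acts trivially on both outer terms. It then acts trivially on $H^2(\Gamma,\F_p)$. But $H$ has no nonzero invariants in $k(\alpha)$, since $\eta^{\lambda(\alpha)}$ is faithful on it. So $H^2(\Pi,k(\alpha))=0$.
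\end{proof}

\subsection{~}
Intersect the Frattini subgroup of $P$ with the Moy--Prasad filtration of $I(1)$. This gives a decreasing sequence of $\Omega$-stable open normal subgroups $P_i$ of $P$, with trivial intersection and $P/P_0=\tilde P$. Each $P_i/P_{i+1}$ is central in $P/P_{i+1}$, and is a sum of copies of $\F_p$ and of the $k(\alpha)$. By lemma \ref{lem:H2}, our morphism lifts successively to each $(P/P_i)\rtimes\Omega$.

In the limit we get a morphism $\Pi\to P\rtimes\Omega$. The image of $\Gamma$ is a closed subgroup of $P$ which surjects onto $\tilde P$, so it equals $P$. Composing with $\bar\rho$ on the second factor proves theorem \ref{thm:Galois}.

\medskip
Two questions are left open here. The first is to compute $\tilde G_{x,r}$ for $p=2$ when $\G$ is non-split and has a factor that is not regular. The second is whether the exact image $I(1)$ can be reached with $F=\Q_p$ for all large irregular primes.

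\end{document}
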